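\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\eu{{\rm e}}
\newcommand\Ai{{\rm Ai}}
\newcommand\tH{{\widetilde H}}
\newcommand\tB{{\widetilde B}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\one{{\mathbf 1}}

\begin{document}

\begin{center}
\textbf{\LARGE Upper and lower classes\\}
\medskip
\textbf{\LARGE for directed last passage percolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

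\vskip 8mm

\begin{abstract}
Consider directed last passage percolation with exponential or geometric weights, and let
$\tH_N$ be the passage time to $([\gamma N],N)$ in the Tracy--Widom normalization.
We determine all monotone almost sure upper and lower envelopes of this sequence. For a positive
nondecreasing $\phi$, the events $\tH_N>\phi(N)$ and $\tH_N<-\phi(N)$ occur infinitely often
if and only if, respectively,
$$
\sum_N \frac 1N\,\eu^{-\frac43\phi(N)^{3/2}}=\infty ,
\qquad
\sum_N \frac{\phi(N)^{47/8}}{N}\,\eu^{-\frac1{12}\phi(N)^{3}}=\infty .
$$
These integral tests refine to all orders the law of the iterated logarithm conjectured by
M.~Ledoux and proved, for exponential weights and $\gamma=1$, by J.~Baslingker, R.~Basu,
S.~Bhattacharjee and M.~Krishnapur. The main step identifies the time scale on which a deep lower
deviation is forgotten. It combines a bound on the Airy point process near a hard wall with
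Gibbs resampling.
\end{abstract}

\vskip 4mm

\section{Introduction and main results}

Attach to the sites of $\N^2$, $\N=\{1,2,\ldots\}$, independent weights $X_{i,j}$ with a common law.
This law is either exponential with parameter $1$, or geometric, $\PP(X_{i,j}=k)=(1-q)q^k$,
$k\geq0$, for some $0<q<1$. Denote by $H(m,n)$ the largest total weight of an up/right path from
$(1,1)$ to $(m,n)$. With $\mu$ and $\tau$ the mean and standard deviation of a weight, set
$g(m,n)=\mu(m+n)+2\tau\sqrt{mn}$, and, in the exponential and geometric case respectively,
$$
\sigma(m,n)=\frac{(\sqrt m+\sqrt n)^{4/3}}{(mn)^{1/6}},\qquad
\sigma(m,n)=\frac{q^{1/6}(\sqrt m+\sqrt{qn})^{2/3}(\sqrt n+\sqrt{qm})^{2/3}}{(1-q)(mn)^{1/6}} .
$$
Fix $\gamma\geq1$ and let $a=g(\gamma,1)$, $b=\sigma(\gamma,1)$. By a theorem of K.~Johansson \cite{J00},
$$
\tH_N=\frac{W_N-aN}{bN^{1/3}},\qquad\text{where}\quad W_N=H([\gamma N],N),
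$$
converges in law to the Tracy--Widom distribution $F_2$.

The almost sure behaviour of the sequence $(\tH_N)$ was first studied by M.~Ledoux \cite{L18}.
Write $\log_2=\log\log$ and $\log_3=\log\log\log$. He proved that the limsup of
$\tH_N/(\log_2N)^{2/3}$ is positive and at most $(\frac34)^{2/3}$, bounded the liminf of
$\tH_N/(\log_2N)^{1/3}$ from below, and conjectured that, almost surely,
\begin{equation}\label{eq.lil}
\limsup_{N\to\infty}\frac{\tH_N}{(\log_2N)^{2/3}}=\Big(\frac34\Big)^{2/3},\qquad
\liminf_{N\to\infty}\frac{\tH_N}{(\log_2N)^{1/3}}=-12^{1/3}.
\end{equation}
For exponential weights and $\gamma=1$, R.~Basu, S.~Ganguly, M.~Hegde and M.~Krishnapur
\cite{BGHK21} showed that the liminf is a negative constant, and J.~Baslingker, R.~Basu,
S.~Bhattacharjee and M.~Krishnapur \cite{BBBK24} then established \eqref{eq.lil}.
Laws of the iterated logarithm for the KPZ equation and the KPZ fixed point are obtained in
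\cite{DG23,DGL22}.

For sums of independent variables, the law of the iterated logarithm is the first approximation
to the integral test of Kolmogorov, Erd\H{o}s and Feller \cite{E42,F43}, which decides for every
monotone boundary whether it is crossed infinitely often (i.o.). We prove the corresponding tests for
last passage times. They hold for both families of weights and every $\gamma\geq1$.

\begin{theorem}\label{thm.upper}
Let $\phi:\N\to(0,\infty)$ be nondecreasing. Then $\PP(\tH_N>\phi(N)\ \text{i.o.})$ equals $0$ or $1$
according as
$$
\sum_{N\geq1}\frac1N\,\exp\Big(-\frac43\,\phi(N)^{3/2}\Big)
$$
converges or diverges.
\end{theorem}

\begin{theorem}\label{thm.lower}
Let $\phi:\N\to(0,\infty)$ be nondecreasing. Then $\PP(\tH_N<-\phi(N)\ \text{i.o.})$ equals $0$ or $1$
according as
$$
\sum_{N\geq1}\frac{\phi(N)^{47/8}}N\,\exp\Big(-\frac1{12}\,\phi(N)^{3}\Big)
$$
converges or diverges.
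\end{theorem}

Choosing $\frac43\phi^{3/2}$ or $\frac1{12}\phi^3$ equal to $\log_2N+\theta\log_3N$ for large $N$ gives the
second term in the law of the iterated logarithm. All further terms are read off in the same way.

\begin{corollary}
With probability one,
$$
\limsup_{N\to\infty}\frac{\frac43\max(\tH_N,0)^{3/2}-\log_2N}{\log_3N}=1,\qquad
\limsup_{N\to\infty}\frac{\frac1{12}\max(-\tH_N,0)^{3}-\log_2N}{\log_3N}=\frac{71}{24}.
$$
In particular, \eqref{eq.lil} holds for exponential and geometric weights and every $\gamma\geq1$.
\end{corollary}

The two series have a common form. Writing $\asymp$ for equality up to constant factors, the tails
of $F_2$ satisfy, for $x\geq1$,
\begin{equation}\label{eq.tails}
p_+(x)=1-F_2(x)\asymp x^{-3/2}\,\eu^{-\frac43x^{3/2}},\qquad
p_-(x)=F_2(-x)\asymp x^{-1/8}\,\eu^{-\frac1{12}x^3}
\end{equation}
(see \cite{TW94,DIK08,BBD08}). The series are thus $\sum_N N^{-1}\phi(N)^{\kappa}p_\pm(\phi(N))$,
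with $\kappa=\frac32$ for the upper tail and $\kappa=6$ for the lower tail. What has to be proved
is that a deviation of size $x$ at time $N$ persists for a time of order $Nx^{-\kappa}$ and no longer.
This requires one-time and two-time estimates that are exact up to constant factors, whereas
\eqref{eq.lil} only involves the leading order of the logarithm of the tails.

For the upper tail, the scale $x^{-3/2}$ appears in the work of Z.~Liu and R.~Zhang \cite{LZ25} on
the KPZ fixed point conditioned to be large. The bound needed here follows from one-point estimates
and a device used in \cite{BSS14}, in which paths are prolonged to a common endpoint.

For the lower tail, superadditivity alone gives decorrelation only after a time of order
$Nx^{-3/2}$, far longer than $Nx^{-6}$. To close this gap we use the whole Robinson--Schensted--Knuth
(RSK) shape, whose first part is the passage time. When the first part is forced down to level $-x$,
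many further parts accumulate just below it (Lemma~\ref{lem.wall}). Their mutual repulsion makes the
passage times to neighbouring sites unusually large, and these in turn raise $W_{N'}$ for $N'>N$.
The repulsion is quantified by monotone Gibbs resampling, a method due to I.~Corwin and A.~Hammond
\cite{CH14}. Airy determinants like the one in Lemma~\ref{lem.wall} are analysed in \cite{CC20}
when the jumps are at distances proportional to $x$. We need distances down to $x^{-2}$.

Apart from \eqref{eq.tails}, the only tail estimate that we quote is
\begin{equation}\label{eq.left}
\PP\big(W_N\leq aN-yN^{1/3}\big)\leq C\,\eu^{-cy^3},\qquad N\geq1,\ y\geq0 .
\end{equation}
It is contained in \cite[Theorem~2]{LR10} for exponential weights. For geometric weights it is
\cite[Theorem~1.1]{BDMMZ01} when $y$ lies between a large constant and a small multiple of $N^{2/3}$,
and the full range follows by monotonicity and $W_N\geq0$. All other one-point information comes from
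a polynomial rate of convergence to the Airy point process. Such a rate is known for the largest
Laguerre eigenvalue on fixed half-lines \cite{EK06}. We need it on growing half-lines and in both
models, so we include a proof by the saddle point method.

\section{Proofs}

Below, $c,C>0$ are constants depending only on $\gamma$ and the law of the weights (and on the
parameter $\Lambda$ where it occurs). They may change from line to line. Row $n$ is the set
$\N\times\{n\}$. We begin with the tools common to both theorems.

For $0\leq M<N$, let $W_{[M,N]}$ be the last passage time from $([\gamma M]+1,M+1)$ to $([\gamma N],N)$,
and let $W_{[N,N]}=0$. Then $W_{[0,N]}=W_N$. The variable $W_{[M,N]}$ depends only on the rows
$M+1,\ldots,N$, and it stochastically dominates $W_{N-M}$. Since the weights are nonnegative,
\begin{equation}\label{eq.super}
W_{[M,N']}\geq W_{[M,N]}+W_{[N,N']},\qquad M\leq N\leq N'.
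\end{equation}

Let $\lambda(m,n)=(\lambda_1\geq\lambda_2\geq\cdots)$ be the RSK shape of $(X_{i,j})_{i\leq m,j\leq n}$.
Thus $\lambda_1+\cdots+\lambda_r$ is the largest weight of a union of $r$ disjoint up/right paths in the
rectangle, and $\lambda_1=H(m,n)$. With $g=g(m,n)$ and $\sigma=\sigma(m,n)$, define
$$
\xi_i=\frac{\lambda_i-g}{\sigma}\quad\text{(exponential case)},\qquad
\xi_i=\frac{\lambda_i-i+1-g}{\sigma}\quad\text{(geometric case)}.
$$
In both cases $\xi_1=(H(m,n)-g)/\sigma$ and $\lambda_i\geq g+\sigma\xi_i$.

Let $\chi_1>\chi_2>\cdots$ be the Airy point process, so that $\chi_1$ has law $F_2$. Its kernel is
$K_{\Ai}=\cA\cA^*$, where $\cA:L^2(0,\infty)\to L^2(\R)$ is the isometry
$\cA\eta(w)=\int_0^\infty\Ai(w+t)\eta(t)\,dt$. For $h:\R\to[0,1]$ vanishing near $-\infty$,
\begin{equation}\label{eq.airy}
\E\prod_i\big(1-h(\chi_i)\big)=\det(I-\cA^*h\cA).
\end{equation}
Recall also that $\int_{-y}^\infty K_{\Ai}(s,s)\,ds\asymp y^{3/2}$ for $y\geq1$.

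\begin{proposition}\label{prop.rate}
Let $\Lambda\geq1$ and $\Lambda^{-1}\leq m/n\leq\Lambda$. Then $\PP(\xi_1\geq s)\leq C\eu^{-cs}$ for
$s\geq0$. Moreover, for every nondecreasing $h:\R\to[0,1]$ vanishing on $(-\infty,-\sqrt{\log n})$,
$$
\Big|\,\E\prod_i\big(1-h(\xi_i)\big)-\E\prod_i\big(1-h(\chi_i)\big)\Big|\leq Cn^{-1/7}.
$$
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Note that $\sigma\asymp n^{1/3}$. On $(0,\infty)$, the points
$g+\sigma\xi_i$ form a determinantal process with kernel
$$
K(x,y)=\int_0^\infty B_{n,m}(x+t)B_{m,n}(y+t)\,dt,\qquad
B_{m,n}(k)=\frac1{2\pi i}\oint\Psi_k(v)\,\frac{dv}{v},
$$
where the contour is a circle around $0$. In the exponential case this is the Laguerre kernel
\cite{J00,BP08}, and $\Psi_k(v)=\eu^{k(v-1/2)}(1-v)^mv^{1-n}$. In the geometric case it is the kernel
of the Schur measure \cite{O01}: $x,y$ are integers, the integral in $t$ is a sum over
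$t=0,1,\ldots$, and $\Psi_k(v)=(\sqrt q+v)^{k+n-1}(1-q-\sqrt q\,v)^mv^{1-n}$.

Put $v=\zeta+\frac12$ and $\psi(\zeta)=\frac12-\zeta$ in the first case, and $v=\eu^\zeta-\sqrt q$ and
$\psi(\zeta)=1-\sqrt q\,\eu^{\zeta}$ in the second. Then
$$
\Psi_k(v)\frac{dv}v=\eu^{k\zeta+f(\zeta)}d\zeta,\qquad f(\zeta)=m\log\psi(\zeta)-n\log\psi(-\zeta).
$$
Define $\zeta_0$ by $\frac12+\zeta_0=\sqrt n/(\sqrt m+\sqrt n)$, respectively
$\eu^{\zeta_0}=(\sqrt n+\sqrt{qm})/(\sqrt m+\sqrt{qn})$. Direct computation gives
$$
f'(\zeta_0)=-g,\qquad f''(\zeta_0)=0,\qquad f'''(\zeta_0)=-2\sigma^3,
$$
and $f^{(4)}=O(\sigma^3)$ in a complex neighbourhood of $\zeta_0$ of fixed size. For $k=g+s\sigma$, set
$$
\tB_{m,n}(s)=\sigma\,\eu^{-k\zeta_0-f(\zeta_0)}B_{m,n}(k).
$$
Exchanging $m$ and $n$ changes the signs of $\zeta_0$ and $f(\zeta_0)$. Hence, in $K$, the exponential
factors reduce to the conjugation $\eu^{(y-x)\zeta_0}$, which we discard.

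Let $s\geq-\sigma^{1/10}$, and integrate over the circle $v=\rho\eu^{i\theta}$, $|\theta|\leq\pi$,
where $\rho$ corresponds to $\zeta_1=\zeta_0-1/\sigma$. From the formulas for $\Psi_k$,
$\log|\Psi_k(\rho\eu^{i\theta})|$ is a concave function of $\cos\theta$. Its derivative at
$\cos\theta=1$ is the value at $\rho$ of
$$
(v\partial_v)^2\log\Psi_k=\big(k+f'(\zeta)\big)(v\partial_v)^2\zeta+f''(\zeta)(v\partial_v\zeta)^2+O(1).
$$
Here $k+f'(\zeta_1)=s\sigma+O(\sigma)$, $f''(\zeta_1)=2\sigma^2+O(\sigma)$, and $v\partial_v\zeta$ and
$(v\partial_v)^2\zeta$ are positive and of order one. So the derivative is at least $c\sigma^2$, and by concavity
$$
|\Psi_k(\rho\eu^{i\theta})|\leq\Psi_k(\rho)\,\eu^{-c\sigma^2\theta^2}
\leq C\,\eu^{k\zeta_0+f(\zeta_0)}\,\eu^{-s-c\sigma^2\theta^2}.
$$
Therefore $|\tB_{m,n}(s)|\leq C\eu^{-s}$. Bounding $\PP(\xi_1\geq s)$ by the expected number of points in
$[s,\infty)$ gives the first assertion.

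Now let $|s|\leq\sigma^{1/10}$. On the arc $|\theta|\leq\sigma^{-9/10}$ write $\zeta=\zeta_0-z/\sigma$.
Then $|z|\leq C\sigma^{1/10}$, ${\rm Re}\,z=1+O(\sigma^{-4/5})$, and
$$
k(\zeta-\zeta_0)+f(\zeta)-f(\zeta_0)=\frac{z^3}3-sz+O(\sigma^{-3/5}),\qquad
\big|\eu^{z^3/3-sz}\big|\leq C\eu^{-s-({\rm Im}\,z)^2/2}.
$$
Compare with $\Ai(s)=\frac1{2\pi i}\int_{1+i\R}\eu^{z^3/3-sz}dz$. The remaining parts of both contours
contribute $O(\exp(-s-c\sigma^{1/5}))$, so $|\tB_{m,n}(s)-\Ai(s)|\leq C\sigma^{-1/2}\eu^{-s}$.
For $s>\sigma^{1/10}$ both functions are $O(\eu^{-s})$. With $R=\sqrt{\log n}$, we obtain
\begin{equation}\label{eq.B}
|\tB_{m,n}(s)-\Ai(s)|\leq C\sigma^{-1/2}\eu^{R-s/2},\qquad s\geq-R-1,
\end{equation}
and likewise for $\tB_{n,m}$.

In the geometric case, let $\bar s$ and $\bar t$ be $s$ and $t$ rounded down to $(\Z-g)/\sigma$ and
$\Z/\sigma$. In the exponential case, let $\bar s=s$ and $\bar t=t$. Then
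$\E\prod_i(1-h(\xi_i))=\det(I-T_1^*\bar hT_2)$, where $\bar h(s)=h(\bar s)$ and
$T_1,T_2:L^2(0,\infty)\to L^2(-R,\infty)$ have kernels $\tB_{n,m}(\bar s+\bar t)$ and
$\tB_{m,n}(\bar s+\bar t)$. By \eqref{eq.B} and $|\Ai'(s)|\leq C\eu^{-s}$, both operators are within
$C\sigma^{-1/2}\eu^{2R}$ of $\one_{(-R,\infty)}\cA$ in Hilbert--Schmidt norm. The squared
Hilbert--Schmidt norm of the latter is $O(R^{3/2})$. As $h$ is nondecreasing, $h-\bar h\geq0$ has integral at
most $1/\sigma$, so $\cA^*(h-\bar h)\cA$ has trace norm $O(R/\sigma)$. The inequality
$$
|\det(I+T)-\det(I+T')|\leq\|T-T'\|_1\exp\big(1+\|T\|_1+\|T'\|_1\big)
$$
(see \cite{S05}) and \eqref{eq.airy} now bound the error by
$Cn^{-1/6}\exp(C(\log n)^{3/4})\leq Cn^{-1/7}$.
\end{proof}

Take for $h$ the indicator of a half-line, and note that $F_2(-\sqrt{\log n})\leq C/n$. Since
$g([\gamma N],N)=aN+O(1)$ and $\sigma([\gamma N],N)=bN^{1/3}(1+O(1/N))$, we get
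\begin{equation}\label{eq.BE}
\sup_{s\in\R}|\PP(\xi_1\leq s)-F_2(s)|\leq Cn^{-1/7},\qquad
\sup_{s\in\R}|\PP(\tH_N\leq s)-F_2(s)|\leq CN^{-1/7}.
\end{equation}

Call $(N,x)$ \emph{admissible} if $x_0\leq x\leq2\log_2N$, where $x_0$ is a large constant.
For such pairs $N$ is large, and any term $O(x^CN^{-c})$ is $O(\eu^{-x^7})$. Error terms coming from
Proposition~\ref{prop.rate} and \eqref{eq.BE} are then smaller than all the bounds that we prove, and we
absorb them without comment. In particular $\PP(\pm\tH_N\geq x)\asymp p_\pm(x)$. By \eqref{eq.tails},
for $x\geq x_0$ and $t\geq0$,
\begin{equation}\label{eq.reg}
\frac{p_+(x+t)}{p_+(x)}\leq C\eu^{-\sqrt x\,t},\qquad
\frac{p_-(x+t)}{p_-(x)}\leq C\eu^{-x^2t/4},\qquad
\frac{p_-(x-t)}{p_-(x)}\leq C\eu^{x^2t}.
\end{equation}
Moreover $p_+(x+O(x^{-1/2}))\asymp p_+(x)$ and $p_-(x+O(x^{-2}))\asymp p_-(x)$.

The next lemma reduces each theorem to three estimates. Let $(Y_N,p,\kappa)$ stand for
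$(\tH_N,p_+,\frac32)$ in the case of Theorem~\ref{thm.upper}, and for $(-\tH_N,p_-,6)$ in the case of
Theorem~\ref{thm.lower}.

\begin{lemma}\label{lem.criterion}
The corresponding theorem holds if the following are true for all admissible $(N,x)$.
\begin{enumerate}
\item[\rm(A)] $\PP\big(\max_{N\leq n\leq N+Nx^{-\kappa}}Y_n\geq x\big)\leq Cp(x)$.
\item[\rm(B)] If $N'=N+D$, $D\geq1$, and $j=x^\kappa\min(D/N,1)$, then
$$\PP(Y_N\geq x,\,Y_{N'}\geq x)\leq Cp(x)\exp(-cj^{1/20}).$$
\item[\rm(C)] There are events $A_N(x)\subset\{Y_N\geq x\}$ with $\PP(A_N(x))\geq cp(x)$ such that
$$\PP\big(A_N(x)\cap A_{N'}(x')\big)\leq Cp(x)p(x')$$
whenever $(N',x')$ is admissible, $x'\geq x$ and $N'\geq x'^{12}N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the series as $\sum_NQ(\phi(N))/N$. For large $x$, $Q$ is decreasing and
$Q(x)\asymp x^\kappa p(x)$. Finitely many values of $N$ play no role. Let $\phi_1(N)=(\log_2N)^{1/4}$
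and $\phi_2(N)=\log_2N$. The series converges for $\phi_2$.

Suppose that the series converges. Then $\phi\to\infty$, and we may replace $\phi$ by
$\min(\phi,\phi_2)$. Let $x_i=\phi(2^i)$. Covering $[2^i,2^{i+1}]$ by $O(x_i^\kappa)$ intervals as in (A) gives
$\PP(\max_{2^i\leq N\leq2^{i+1}}Y_N\geq x_i)\leq CQ(x_i)$. This is summable by condensation, and the
Borel--Cantelli lemma applies.

Suppose that the series diverges. It still diverges for $\max(\phi,\phi_1)$. Indeed, if
$\phi(N)<\phi_1(N)$ for infinitely many $N$, the partial sums up to these $N$ are at least
$(\log N-C)Q(\phi_1(N))$, which tends to infinity. By the first part, $Y_N\leq\phi_2(N)$ eventually,
so we may also truncate at $\phi_2$. Hence we assume $\phi_1\leq\phi\leq\phi_2$. For large $i$, put
$$
x_i=\phi(2^{i+1})+\phi(2^{i+1})^{-2},\qquad
\cT_i=\big\{2^i+l\lceil2^ix_i^{-\kappa}\rceil:\ l=0,1,\ldots\big\}\cap\big[2^i,\tfrac32\,2^i\big],
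$$
and $A_N=A_N(x_i)$ for $N\in\cT_i$. The sequence $(x_i)$ is nondecreasing and
$\sum_{N\in\cT_i}\PP(A_N)\asymp Q(\phi(2^{i+1}))$. Thus $\sum_N\PP(A_N)=\infty$.

Fix $N\in\cT_i$, and call $N'\in\cT_{i'}$ close to $N$ if $N<N'<x_{i'}^{12}N$. In that case
$\log_2N'\leq2\log_2N$, hence $x_{i'}\leq Cx_i^4$. So at most $x_i^C$ points are close to $N$.
Apply (B) with $x=x_i$. We have $j\geq l/2$ for the $l$-th point of $\cT_i$ after $N$, and
$j\geq x_i^\kappa/3$ if $i'>i$. Therefore
$$
\sum_{N'\text{ close to }N}\PP(A_N\cap A_{N'})\leq C\,\PP(A_N).
$$
For the other $N'>N$, (C) gives $\PP(A_N\cap A_{N'})\leq C\PP(A_N)\PP(A_{N'})$. By the Kochen--Stone
lemma \cite{KS64}, $\PP(A_N\text{ i.o.})>0$. Consequently the event
$$
\Big\{\limsup_{N\to\infty}\phi(N)^2\big(Y_N-\phi(N)\big)>0\Big\}
$$
has positive probability. Changing finitely many weights changes $Y_N$ by $O(N^{-1/3})$, so this is a
tail event, and it has probability one.
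\end{proof}

We turn to the upper classes. The tangent plane to $g$ in the direction $(\gamma,1)$ is
$\ell(m,n)=g_1m+g_2n$, with $g_1=\mu+\tau\gamma^{-1/2}$ and $g_2=\mu+\tau\gamma^{1/2}$. It satisfies
$\ell(\gamma,1)=a$ and
\begin{equation}\label{eq.curv}
\ell(m,n)-g(m,n)=\tau\gamma^{-1/2}\big(\sqrt m-\sqrt{\gamma n}\,\big)^2\asymp\frac{(m-\gamma n)^2}{m+n}.
\end{equation}
Write $H^\circ(m,n)=H(m,n)-\ell(m,n)$.

\begin{lemma}\label{lem.line}
{\rm(i)} Let $w$ be a large enough integer, and let $J\subset\N$ be a nonempty set of points within
distance $w^{2/3}$ of a real number $m_0$. Then, for all $n\geq1$ and $y\in\R$,
$$
\PP\Big(\max_{m\in J}H^\circ(m,n)\geq y\Big)\leq2\,\PP\big(H^\circ([m_0+\gamma w],n+w)\geq y-Cw^{1/3}\big).
$$
{\rm(ii)} For $n$ large enough, the variable
$Z_n=\sup_{m\geq1}\big(n^{-1/3}H^\circ(m,n)+n^{-2/3}|m-\gamma n|\big)$ satisfies
$\PP(Z_n\geq y)\leq C\exp(-cy^{2/3})$ for all $y\geq0$.
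\end{lemma}

\begin{proof}
(i) Condition on the first $n$ rows, let $m^*$ achieve the maximum, and let $m'=[m_0+\gamma w]$.
The rectangle from $(m^*,n+1)$ to $(m',n+w)$ has height $w$ and width $\gamma w+O(w^{2/3})$.
By \eqref{eq.BE} and \eqref{eq.curv}, its passage time is at least $\ell(m'-m^*,w)-Cw^{1/3}$ with
probability at least $\frac12$. Concatenating the two paths proves the claim.

(ii) For all $m,n\geq1$ and $y\geq0$,
\begin{equation}\label{eq.allslopes}
\PP\Big(H^\circ(m,n)\geq y(m+n)^{1/3}-c\,\frac{(m-\gamma n)^2}{m+n}\Big)\leq C\eu^{-cy}.
\end{equation}
If $\Lambda^{-1}\leq m/n\leq\Lambda$, this follows from Proposition~\ref{prop.rate} and \eqref{eq.curv}.
Otherwise, raise the smaller of $m,n$ to $\lceil\max(m,n)/\Lambda\rceil$. This increases $H$. If $\Lambda$
is a large constant and $m+n$ is large, it increases $g$ by at most half of $\ell(m,n)-g(m,n)$, and
Proposition~\ref{prop.rate} applies again. Bounded values of $m+n$ are trivial.

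For $k\in\Z$ let $J_k=\{m\geq1:|m-\gamma n-kn^{2/3}|\leq n^{2/3}\}$, and assume that it is nonempty.
Apply (i) with $w=n$, so that $m'=[2\gamma n+kn^{2/3}]$ and $m'+2n\asymp n(1+|k|n^{-1/3})$.
For large $n$, the quadratic term in \eqref{eq.allslopes} at $(m',2n)$ is at least $(2|k|-C)n^{1/3}$.
Hence, for large $y$,
$$
\PP\Big(\max_{m\in J_k}H^\circ(m,n)\geq(y-|k|-1)n^{1/3}\Big)
\leq C\exp\Big(-c\,\frac{y+|k|}{(1+|k|)^{1/3}}\Big)\leq C\eu^{-c(y+|k|)^{2/3}}.
$$
Summing over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
We check the conditions of Lemma~\ref{lem.criterion}. By \eqref{eq.BE} and the unboundedness of the
weights, $\inf_{k\geq1}\PP(W_k\geq ak)>0$.

\medskip
\noindent\emph{Condition }(A). We use the Ottaviani-type argument of \cite{L18}. Let
$N'=N+[Nx^{-3/2}]$, and decompose according to the first $n\in[N,N']$ with
$W_n-an\geq xbN^{1/3}$. Independently of the first $n$ rows, $W_{[n,N']}\geq a(N'-n)$ with probability
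at least $c$. By \eqref{eq.super}, the probability in (A) is therefore at most
$$
C\,\PP\big(W_{N'}-aN'\geq xbN^{1/3}\big)\leq C\,\PP\big(\tH_{N'}\geq x-x^{-1/2}\big)\leq Cp_+(x).
$$

\medskip
\noindent\emph{Condition }(B). We may assume that $j$ exceeds a large constant. Let
$\Delta=xb(N'^{1/3}-N^{1/3})$ and $w=[Nx^{-3/2}]$. Considering $D\leq N$ and $D>N$ separately, we find
$$
\Delta\geq cj\,w^{1/3},\qquad \Delta\geq cj^{2/3}D^{1/3}.
$$
A path to $([\gamma N'],N')$ steps from $(m,N)$ to $(m,N+1)$ for some $m$. Viewing the rows
$N+1,\ldots,N'$ from the endpoint, we get
$$
W_{N'}-aN'\leq\sup_{m\geq1}\big(H^\circ(m,N)-D^{-1/3}|m-\gamma N|\big)+D^{1/3}Z+C,
$$
where $Z$ has the law of $Z_D$ and is independent of the first $N$ rows. By Lemma~\ref{lem.line}(ii),
$$
\PP\big(\tH_N\geq x,\ D^{1/3}Z>\Delta/2\big)\leq Cp_+(x)\exp(-cj^{4/9}).
$$
If $\tH_{N'}\geq x$ and $D^{1/3}Z\leq\Delta/2$, then for some $m$,
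\begin{equation}\label{eq.exit}
H^\circ(m,N)\geq xbN^{1/3}+\Delta/3+D^{-1/3}|m-\gamma N|.
\end{equation}
If this holds with $|m-\gamma N|\geq x^3N^{2/3}$, then $Z_N\geq x^3$. That event has probability at most
$C\eu^{-cx^2}\leq Cp_+(x)\eu^{-j}$.

Cover the remaining values of $m$ by the sets $J_k=\{m:|m-\gamma N-kw^{2/3}|\leq w^{2/3}\}$,
$|k|\leq2x^4$. On $J_k$, the right-hand side of \eqref{eq.exit} is at least
$xbN^{1/3}+ct_kw^{1/3}$, where $t_k=j+|k|j^{-1/3}$ if $D\leq N$, and $t_k=j=x^{3/2}$ if $D>N$.
Apply Lemma~\ref{lem.line}(i) to $J_k$. At the new endpoint we have $H^\circ\leq H-g$ and
$\sigma=bN^{1/3}(1+O(x^{-3/2}))$. By \eqref{eq.BE} and \eqref{eq.reg}, the probability that
\eqref{eq.exit} holds for some $m\in J_k$ is thus at most
$$
2p_+\big(x+(ct_k-C)x^{-1/2}\big)+CN^{-1/7}\leq Cp_+(x)\eu^{-ct_k}+CN^{-1/7}.
$$
In both cases the sum over $k$ is at most $Cp_+(x)\eu^{-cj}$. This proves (B).

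\medskip
\noindent\emph{Condition }(C). Let $M=[Nx^{-12}]$ and
$$
A^*_N(x)=\big\{W_{[M,N]}\geq a(N-M)+xbN^{1/3}\big\},\qquad A_N(x)=\{W_M\geq aM\}\cap A_N^*(x).
$$
By \eqref{eq.super}, $A_N(x)\subset\{\tH_N\geq x\}$. By independence,
$\PP(A_N(x))\asymp\PP(A_N^*(x))$, and the latter is at least
$\PP(\tH_{N-M}\geq x+x^{-1/2})\geq cp_+(x)$. So both probabilities are of order $p_+(x)$.
If $N'\geq x'^{12}N$, the events $A_N(x)$ and $A^*_{N'}(x')$ depend on disjoint sets of rows, and (C) follows.
\end{proof}

The lower classes require three more lemmas. The first one shows that, given $\chi_1\leq-x$, the
number of Airy points within distance $u$ of $-x$ is at least of order $x\sqrt u$ with high probability.

\begin{lemma}\label{lem.wall}
There are constants $0<c_0\leq1$ and $C_0>0$ such that, for $x$ large and $C_0x^{-2}\leq u\leq1$,
$$
\E\Big[\one_{\{\chi_1\leq-x\}}\,2^{-\#\{i\,:\,\chi_i>-x-u\}}\Big]\leq F_2(-x)\,\eu^{-c_0x\sqrt u}.
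$$
\end{lemma}

\begin{proof}
Let $s=x+u$ and
$$
\cD=\cA^*\one_{(-\infty,-s]}\cA=I-\cA^*\one_{(-s,\infty)}\cA,\qquad \cB=\cA^*\one_{(-s,-x]}\cA .
$$
The positive operator $\cD$ is invertible, since $\det\cD=F_2(-s)>0$. Let $\omega_i\geq0$ be the
eigenvalues of the trace class operator $\cD^{-1/2}\cB\cD^{-1/2}$. By \eqref{eq.airy}, for $0<t\leq1$,
\begin{equation}\label{eq.gen}
\E\Big[\one_{\{\chi_1\leq-x\}}\,t^{\#\{i\,:\,\chi_i>-s\}}\Big]=\det(\cD+t\cB)=F_2(-s)\prod_i(1+t\omega_i).
\end{equation}
Taking $t=1$ and using \eqref{eq.reg}, we get $\sum_i\log(1+\omega_i)\geq x^2u/8$ if $C_0$ is large.

We claim that no single eigenvalue accounts for much of this sum, namely that
$\omega_i\leq\eu^{2s\sqrt u}$. It suffices to show that, for $\eta$ continuous with compact support in
$(0,\infty)$,
\begin{equation}\label{eq.remez}
\int_{-s}^{-x}|\cA\eta(w)|^2dw\leq\eu^{2s\sqrt u}\int_{-\infty}^{-s}|\cA\eta(w)|^2dw .
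\end{equation}
The function $\cA\eta$ is entire. On ${\rm Re}\,\zeta\geq0$, define
$$
\Phi(\zeta)=\zeta^{1/2}\,\cA\eta(\zeta^2-s)\exp\Big(\frac23\zeta^3-s\zeta\Big).
$$
Recall that $|\Ai(w)|\leq C(1+|w|)^{-1/4}\exp(-\frac23{\rm Re}\,w^{3/2})$ for $|\arg w|\leq\pi$.
For $t$ in the support of $\eta$ and $\zeta\to\infty$ in the half-plane,
$$
{\rm Re}\,\frac23(\zeta^2-s+t)^{3/2}={\rm Re}\Big(\frac23\zeta^3-s\zeta\Big)+t\,{\rm Re}\,\zeta+O(1/|\zeta|).
$$
Hence $\Phi$ is bounded. It is analytic in the open half-plane and continuous up to the boundary, where
$$
\int_\R|\Phi(iy)|^2dy=\int_{-\infty}^{-s}|\cA\eta(w)|^2dw<\infty .
$$
So $\Phi$ belongs to the Hardy space $H^2$ of the half-plane, and the Fej\'er--Riesz inequality gives
$\int_0^\infty|\Phi(y)|^2dy\leq\frac12\int_\R|\Phi(iy)|^2dy$. (This is the Paley--Wiener theorem together
with the fact that the Laplace transform has norm $\sqrt\pi$ on $L^2(0,\infty)$.) The left-hand side of
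\eqref{eq.remez} equals
$$
2\int_0^{\sqrt u}|\Phi(y)|^2\,\eu^{2sy-\frac43y^3}dy\leq2\eu^{2s\sqrt u}\int_0^\infty|\Phi(y)|^2dy,
$$
and the claim follows.

Thus $1+\log(1+\omega_i)\leq Cx\sqrt u$ for every $i$, and
$$
\sum_i\frac{\omega_i}{1+\omega_i}\geq\sum_i\frac{\log(1+\omega_i)}{1+\log(1+\omega_i)}\geq cx\sqrt u .
$$
By \eqref{eq.gen} with $t=\frac12$ and $t=1$, the expectation in the lemma is
$F_2(-x)\prod_i\big(1-\frac{\omega_i}{2(1+\omega_i)}\big)$, which proves the result.
\end{proof}

Let $G(k,r)$ denote the last passage time on a $k\times r$ rectangle in an auxiliary model. Its weights
are of the same type as the $X_{i,j}$, exponential or geometric, but have an arbitrary mean $\nu>0$.

\begin{lemma}\label{lem.gibbs}
Fix $n$ and write $\lambda(m)=\lambda(m,n)$. Let $1\leq r\leq\min(m,n)$, $1\leq k\leq L$, $y\in\Z$,
$y'>y$ and $z,t\in\R$. Then
\begin{multline*}
\PP\big(\lambda_1(m)\leq z,\ \lambda_r(m)\geq y,\ \lambda_r(m+L)\geq y',\ \lambda_1(m+k)\leq y+t\big)\\
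\leq\PP\big(\lambda_1(m)\leq z\big)\,\frac{\PP(G(k,r)\leq t)}{\PP(G(L,r)\leq y'-y)}.
\end{multline*}
\end{lemma}

\begin{proof}
Consider geometric weights first. The shapes interlace,
$\lambda_{i+1}(l+1)\leq\lambda_i(l)\leq\lambda_i(l+1)$, and their sequence encodes one of the two RSK
tableaux. RSK is a bijection, and the probability of an array depends only on the sum of its entries,
which is the size of the final shape. Hence, given $\lambda(m+L)$, the sequence
$(\lambda(l))_{l\leq m+L}$ is uniformly distributed over the interlacing sequences starting from the empty shape.

Condition on $\lambda(l)$ for $l\leq m$, on $\lambda(m+L)$, and on all parts of index larger than $r$.
Assume that $\lambda_r(m)\geq y$ and $\lambda_r(m+L)\geq y'$. The array
$(\lambda_i(m+l))_{i\leq r,\,0\leq l\leq L}$ is uniform on a finite set $\cS$. This set is defined by
interlacing, by the values at $l=0$ and $l=L$, and by the lower bounds that $\lambda_{r+1}$ imposes on $\lambda_r$.

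Let $\lambda'(l)$, $0\leq l\leq L$, be the shapes of the auxiliary model with $r$ rows, so that
$\lambda_1'(l)=G(l,r)$. Condition on a value of $\lambda'(L)$ with $\lambda'_1(L)\leq y'-y$. The array
$(y+\lambda'_i(l))$ is uniform on a set $\cS'$ defined by interlacing and by its boundary values only,
and these lie below the boundary values of $\cS$. So the entrywise maximum of an element of $\cS$ and
an element of $\cS'$ lies in $\cS$, and their minimum lies in $\cS'$. By Holley's inequality
\cite{H74}, the uniform law on $\cS$ stochastically dominates the uniform law on $\cS'$. Averaging over
$\lambda'(L)$, the conditional probability of $\{\lambda_1(m+k)\leq y+t\}$ is at most
$\PP(G(k,r)\leq t\mid G(L,r)\leq y'-y)$. This gives the inequality.

For exponential weights, apply the geometric case with $\nu,y,y',z,t$ divided by $1-q$ and $y$ then rounded to
an integer, and let $q\to1$. The $\lambda_i$ are continuous homogeneous functions of the weights, and
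the limiting variables have no atoms, so the inequality passes to the limit.
\end{proof}

\begin{lemma}\label{lem.thin}
Uniformly for $\nu$ in a compact subset of $(0,\infty)$, $r\geq2$ and $k\geq Cr$,
$$
\PP\big(G(k,r)\leq\nu k+c\sqrt{kr}\,\big)\leq\eu^{-cr},\qquad \E\,\max\big(G(k,r)-\nu k,0\big)\leq Cr\sqrt k .
$$
\end{lemma}

\begin{proof}
Let $r'=[r/2]$ and $k'=[k/r']$. For $i\leq r'$, let $S_i$ and $S_i'$ be the sums of the weights in rows
$2i-1$ and $2i$ over the $i$-th block of $k'$ columns. Then $G(k,r)\geq\sum_i\max(S_i,S_i')$.
The variables $(\max(S_i,S'_i)-\nu k')/\sqrt{k'}$ are independent, have mean at least $c$, and have
uniformly bounded exponential moments near $0$. Chernoff's bound and $k'r'\geq k-r$ give the first inequality.

A path meets each row in an interval. So $G(k,r)-\nu(k+r-1)$ is at most twice the sum, over the rows, of
the maximal absolute centered partial sum. Doob's inequality gives the second inequality.
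\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
We again use Lemma~\ref{lem.criterion}, now with $A_N(x)=\{\tH_N\leq-x\}$. Conditions (A) and (C)
follow from superadditivity, and we treat them first.

\medskip
\noindent\emph{Condition }(A). Let $D=[Nx^{-6}]$ and
$$
V=D^{-1/3}\max_{N\leq n\leq N+D}\big(a(n-N)-W_{[N,n]}\big)\geq0 .
$$
Let $2^d\leq D<2^{d+1}$. Each interval $[N,n]$ is a union of intervals $[N+i2^l,N+(i+1)2^l]$, with at
most one for each $l\leq d$. Suppose that $W_I\geq a2^l-(v+d-l)2^{l/3}$ for every such interval
$I\subset[N,N+D]$ of length $2^l$. Then $V\leq C(v+1)$ by \eqref{eq.super}. By \eqref{eq.left}, this
assumption fails with probability at most $C\sum_{e\geq0}2^{e}\exp(-c(v+e)^3)$. Hence
$\PP(V\geq v)\leq C\eu^{-cv^3}$.

If $\tH_n\leq-x$ for some $n\in[N,N+D]$, then $\tH_N\leq-x+Vx^{-2}/b$ by \eqref{eq.super}. As $V$ is
independent of $\tH_N$, \eqref{eq.BE} and \eqref{eq.reg} bound the probability of this event by
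$Cp_-(x)\,\E\,\eu^{V/b}\leq Cp_-(x)$.

\medskip
\noindent\emph{Condition }(C). By \eqref{eq.left},
$\PP(\tH_N\leq-x'^2)\leq C\eu^{-cx'^6}\leq Cp_-(x)p_-(x')$. If $\tH_N>-x'^2$ and $\tH_{N'}\leq-x'$, then
$$
W_{[N,N']}-a(N'-N)\leq-bx'N'^{1/3}+bx'^2N^{1/3}\leq-b(x'-x'^{-2})(N'-N)^{1/3}.
$$
This last event is independent of $A_N(x)$ and has probability at most $Cp_-(x')$. This proves (C).

\medskip
\noindent\emph{Condition }(B)\emph{ for $D\geq N/x$.} Here $\Delta=xb(N'^{1/3}-N^{1/3})$ satisfies
$\Delta\geq cN^{1/3}$ and $\Delta\geq cx^{1/3}D^{1/3}$. By \eqref{eq.super}, the event
$A_N(x)\cap A_{N'}(x)$ is contained in
$$
\{\tH_N\leq-x-c\}\ \cup\ \big(A_N(x)\cap\{W_{[N,N']}\leq aD-\Delta/2\}\big).
$$
By \eqref{eq.reg}, \eqref{eq.left} and independence, its probability is at most $Cp_-(x)\eu^{-cx}$.
This suffices, since $j\leq x^6$.

\medskip
\noindent\emph{Condition }(B)\emph{ for $D<N/x$.} Now $j=x^6D/N<x^5$, and we may assume that $j$
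exceeds a large constant. Write $m=[\gamma N]$, $\lambda(\cdot)=\lambda(\cdot,N)$ and
$z=aN-xbN^{1/3}$, so that $A_N(x)=\{\lambda_1(m)\leq z\}$. Set
$$
U=D^{1/3}=j^{1/3}x^{-2}N^{1/3},\qquad r=[c_0j^{1/6}],\qquad k=[j^{-2/15}U^2],\qquad L=[xN^{2/3}].
$$
Then $2\leq r\leq x$ and $N^{1/2}\leq k\leq L$. We first show that, on $A_N(x)$, the passage time
$H(m+k,N)$ is very likely to exceed $z+g_1k$ by much more than $U$.

Let $y=[z-2bU]$ and $u=j^{1/3}x^{-2}$. At the site $(m,N)$, the event $A_N(x)$ is $\{\xi_1\leq-\bar x\}$
with $\bar x=x+O(N^{-1/3})$. If $\lambda_r(m)<y$, then fewer than $r$ of the $\xi_i$ exceed $-\bar x-u$.
Apply Proposition~\ref{prop.rate} with $h=\frac12\one_{(-\bar x-u,-\bar x]}+\one_{(-\bar x,\infty)}$,
and then Lemma~\ref{lem.wall}. We get
\begin{equation}\label{eq.start}
\PP\big(A_N(x),\ \lambda_r(m)<y\big)\leq C\,2^rp_-(x)\,\eu^{-c_0j^{1/6}}\leq Cp_-(x)\,\eu^{-cj^{1/6}}.
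\end{equation}

Next let $y'=g(m+L,N)-C_1x^2\sigma(m+L,N)$, with $C_1$ a large constant. Apply
Proposition~\ref{prop.rate} at $(m+L,N)$ with $h=\frac12\one_{(-C_1x^2,\infty)}$. By \eqref{eq.airy},
$\E\prod_i(1-h(\chi_i))\leq\exp(-{\rm tr}\,\cA^*h\cA)\leq\exp(-cC_1^{3/2}x^3)$. Hence
\begin{equation}\label{eq.end}
\PP\big(\lambda_r(m+L)<y'\big)\leq C\,2^r\eu^{-2x^3}\leq Cp_-(x)\,\eu^{-x}.
\end{equation}

By \eqref{eq.curv} and $y\leq aN$, we have $y'-y\geq g_1L-Cx^2N^{1/3}$. We can therefore choose
$\nu=g_1-O(xN^{-1/3})$ such that $y'-y\geq\nu L+x^2N^{1/3}$. Since $r\sqrt L\leq x^{3/2}N^{1/3}$,
Lemma~\ref{lem.thin} and Markov's inequality give $\PP(G(L,r)\leq y'-y)\geq\frac12$. Moreover, using $j<x^5$,
$$
|\nu-g_1|\,k\leq Cj^{1/5}x^{-1}U\leq CU,\qquad \sqrt{kr}\geq cj^{1/60}U .
$$
As $j$ is large, there is thus $c_1>0$ such that the level $y+\nu k+c\sqrt{kr}$, with $c$ from
Lemma~\ref{lem.thin}, is at least $z+g_1k+c_1j^{1/60}U$. Combining Lemmas~\ref{lem.gibbs} and
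\ref{lem.thin} with \eqref{eq.start} and \eqref{eq.end}, we obtain
\begin{equation}\label{eq.repulsion}
\PP\big(A_N(x),\ H(m+k,N)\leq z+g_1k+c_1j^{1/60}U\big)\leq Cp_-(x)\,\eu^{-cj^{1/6}}.
\end{equation}

Finally, let $H'$ be the last passage time from $(m+k,N+1)$ to $([\gamma N'],N')$. It is independent
of the first $N$ rows, and $W_{N'}\geq H(m+k,N)+H'$. Its rectangle has height $D$ and width
$\gamma D-k+O(1)$, with $k\leq D^{2/3}$. By \eqref{eq.curv}, the corresponding value of $g$ is at least
$aD-g_1k-CU$. Since $D\geq Nx^{-6}$, \eqref{eq.BE} and \eqref{eq.tails} give
\begin{equation}\label{eq.last}
\PP\big(H'\leq aD-g_1k-c_1j^{1/60}U\big)\leq C\exp(-cj^{1/20}).
\end{equation}
On $A_{N'}(x)$ we have $W_{N'}\leq z+aD$. So on $A_N(x)\cap A_{N'}(x)$, either the event in
\eqref{eq.repulsion} occurs, or $A_N(x)$ occurs together with the independent event in \eqref{eq.last}.
Therefore
$$
\PP\big(A_N(x)\cap A_{N'}(x)\big)\leq Cp_-(x)\exp(-cj^{1/20}).
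$$
This establishes (B), and with it Theorem~\ref{thm.lower}.
\end{proof}

\end{document}
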